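\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\pa{\partial}
\def\Gr{\mathcal{G}}
\def\Sc{\mathcal{S}}
\def\Lie{\mathcal{L}}
\def\sgn{\mathop{\rm sgn}}
\def\Der{\underline{Derivation}. }

\begin{document}

\begin{center}
{\Large\bf Preserved Quantities in Projective Geometry:\\[4pt]
Completeness of Cross-Ratios for Distributions in All Dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The smooth solutions of the projective preserved equations for $N$ points in general position are functions of cross-ratios.
Once degenerate configurations and distributions are admitted, there are further solutions, some of which vanish wherever the points are in general position.
We prove that cross-ratios are nonetheless complete: for all $d \geq 1$ and $N \geq d+2$, the distributional solutions on $(\mathbb{RP}^d)^N$ are exactly the limits of smooth functions of cross-ratios and orientation.
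Dually, a smooth density is a sum of Lie derivatives along the projective generators if and only if its integrals over the generic orbits vanish.
In 1-$d$ we also prove completeness on the affine line, and give the general distributional solution on the projective line as an explicit series with unique coefficients.
\end{abstract}

Mathematics keywords: Projective Geometry, joint invariants, invariant distributions, orbital integrals, Grassmannians.

Physics keywords: observables, Ward identities, contact terms.

\section{Introduction}

Anderson \cite{A} obtains the preserved quantities of 1-$d$ Projective Geometry by solving
\begin{equation}
Pf = Df = Qf = 0, \qquad P=\sum_{I=1}^N \pa_I, \quad D=\sum_{I=1}^N q_I\pa_I, \quad Q=\sum_{I=1}^N q_I^2\pa_I .
\label{PE}
\end{equation}
His main result is that the suitably smooth solutions are the functions of $N-3$ cross-ratios.
The derivation uses characteristics, and applies where the points are distinct.
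Without these restrictions the conclusion fails. For instance,
\begin{equation}
(q_1-q_3)^2\,\delta(q_1-q_2)\,\delta(q_3-q_4)
\label{contact}
\end{equation}
solves (\ref{PE}), since $Q$ multiplies its three factors by $2(q_1+q_3)$, $-2q_1$ and $-2q_3$.
It vanishes on all configurations of distinct points. Solutions of this kind are called {\it contact terms}.

We determine the whole space of distributional solutions, in every dimension.
Theorem 1, stated in Sec 2 and derived in Secs 3 to 6, identifies it as the closure of the classical solutions.
Theorem 2 (Sec 7) is the corresponding result for (\ref{PE}) on $\R^N$.
Theorem 3 (Sec 8) gives an explicit basis of solutions for $N$ points on the projective line.

For points in general position, the role of cross-ratios in higher dimensions is well known \cite{Olver,BK,MP}, and has been extended to first jets \cite{Bed}.
Degenerate configurations make projective shape space non-Hausdorff \cite{HKK}.
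There are then no invariant partitions of unity with which to patch local results.
Invariant distributions have been classified for three points, with general weights, for the Lorentz group \cite{Oksak} and for conformal groups of spheres \cite{Clerc}; see also \cite{Loke} for $GL(2)$.
Clerc observes that all his solutions lie in the closure of the generic family.
These cases have finitely many orbits and no cross-ratios.
Four-point functions are treated as distributions in the cross-ratio in \cite{KQR}, and conformal contact terms are studied in \cite{Nak}.

In the language of Harmonic Analysis, Theorem 1 is a density theorem for generic orbital integrals.
The models are the theorems of Harish-Chandra \cite{HC} and Bouaziz \cite{Bou} for adjoint actions; density can fail for other actions \cite{RR}.
The closest work known to us is that of Sakellaridis \cite{Sak} on the hyperbolic action on a plane and on $T\backslash PGL(2)/T$.
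For a split torus $T$, the latter is an open part of our case $d=1$, $N=4$.
We know of no earlier result for arbitrary $N$, even in 1-$d$.

\section{Projective preserved equations for distributions}

Let $k=d+1$, $N\geq k+1$ and $X=(\mathbb{RP}^d)^N$.
The {\it generators} are the vector fields of the diagonal action of $G=SL(k,\R)$.
We use the following terms for any action of a connected Lie group on a manifold.

A {\it test density} is a smooth compactly supported density.
A {\it distribution} is a continuous linear functional on these, so that locally integrable functions are distributions.
A {\it divergence} is a finite sum of Lie derivatives of test densities along generators.
Two test densities are {\it equivalent} if they differ by a divergence.
A {\it solution} is a distribution killed by all generators, that is, one which annihilates all divergences.
A test density is {\it null} if it annihilates every bounded invariant Borel function. Divergences are null.

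Represent a configuration by a $k\times N$ matrix whose columns are homogeneous coordinates.
Let $X^\circ$ be the set on which every $k$ columns are independent.
There the matrix row-reduces to $[\,1\,|\,z\,]$, and
\begin{equation}
\lambda_{ij}=\frac{z_{ij}\,z_{1N}}{z_{1j}\,z_{iN}}, \qquad 1<i\leq k<j<N,
\label{CR}
\end{equation}
are $d(N-d-2)$ cross-ratios.
They classify the $PGL(k,\R)$-orbits in $X^\circ$, and are local coordinates on the manifold $X^\circ/G$.
For $d$ even each such orbit is one $G$-orbit. For $d$ odd it consists of two, distinguished by orientation.
A {\it classical solution} is a smooth compactly supported function on $X^\circ/G$, regarded as a bounded function on $X$.
A density on $X$ is null exactly when its push-forward to $X^\circ/G$ vanishes, and hence exactly when it annihilates the classical solutions.

{\bf Theorem 1} For all $d\geq1$ and $N\geq d+2$:

a) a smooth density on $X$ is a divergence if and only if it is null;

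b) the space of distributional solutions on $X$ is the closure of the space of classical solutions.

Part b) follows from a) by the Hahn--Banach theorem.
The weak and strong closures agree, since the space of test densities is reflexive.
It thus remains to show that null densities are divergences.

{\bf Remark 1} The problem is a global one.
For the field $x\pa_x-y\pa_y$ on $\R^2\setminus\{0\}$, the solution $\delta(y)/|x|$ is locally a limit of functions of $xy$.
However, four congruent positive bumps, placed symmetrically on the half-axes and given alternating signs, form a null density which this solution does not annihilate.
So both a) and b) fail for that action.

Some degenerate configurations can be removed at once.

{\bf Lemma 1} Let $Z$ be a closed subset of a manifold $M$.
Suppose that $Z$ is covered by charts $(u,v)$, with $v\in\R^c$ and $c\geq1$, in which $Z=\{v=0\}$ and $v\cdot\pa_v$ is a combination of generators with smooth coefficients.
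Then each test density on $M$ is equivalent to one supported in $M\setminus Z$.
In particular, solutions which agree off $Z$ are equal.

\Der By a partition of unity, it suffices to treat $\phi(u,v)\,|du\,dv|$ supported in a coordinate box. The smooth function
\[
\psi(u,v)=\int_0^1 t^{c-1}\phi(u,tv)\,dt
\]
satisfies $(v\cdot\pa_v+c)\psi=\phi$.
Cut $\psi$ off outside a neighbourhood of $v=0$, and subtract the Lie derivative of $\psi\,|du\,dv|$ along $v\cdot\pa_v$.
The remainder vanishes near $Z$.
The subtracted term is a divergence, because $\Lie_{aY}\psi=\Lie_Y(a\psi)$ for densities. $\Box$

\section{Passage to the Grassmannian}

We use the Gelfand--MacPherson correspondence \cite{GM} to replace the projective generators by commuting dilations.
Let $\mathcal M$ be the set of $k\times N$ matrices of rank $k$.
Let $\Gr=GL^+(k,\R)\backslash\mathcal M$ be the oriented Grassmannian, with Pl\"ucker coordinates $p_I$ indexed by $k$-subsets $I$.
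The group $T=\R_{>0}^N$ acts by scaling columns.
A point of $\Gr$ is {\it generic} if no $p_I$ vanishes.

{\bf Proposition 1} Every smooth density on $\Gr$ which is null for $T$ is a $T$-divergence.

\underline{Derivation of Theorem 1 from Proposition 1}.
We first remove the configurations of rank $m=1,\dots,k-1$ in turn.
Near one of these, after a linear change of coordinates and a relabelling, we can normalize the first row to consist of 1's and write the matrix in blocks $M_{ab}$, with $M_{11}$ invertible of size $m$.
Take $u=(M_{11},M_{12},M_{21})$ and $v=M_{22}-M_{21}M_{11}^{-1}M_{12}$.
The rank is $m$ exactly when $v=0$, and $v\cdot\pa_v$ is infinitesimal left multiplication by
\[
\begin{pmatrix}0&0\\-M_{21}M_{11}^{-1}&1\end{pmatrix}.
\]
By Lemma 1, we may thus assume that our null density $\omega$ is supported on configurations of rank $k$.

Choose a test density $\Phi$ on $\mathcal M$, supported away from zero columns, whose push-forward to $X$ is $\omega$.
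Average it over sign changes of the columns.
It is then null for $GL^+(k,\R)\times T$, since the sign average of an invariant function descends to $X$.
By Proposition 1, the push-forward of $\Phi$ to $\Gr$ is a $T$-divergence.
So, up to a $T$-divergence, $\Phi$ has zero integral on each fibre of $\mathcal M\to\Gr$.
These fibres are connected.
De Rham's theorem with compact supports and parameters, applied in local trivializations, makes such a density a $GL^+(k,\R)$-divergence.

We finally push forward to $X$.
This amounts to integrating over the length $\varrho$ of each column against $\varrho^{k-1}d\varrho$, and summing over signs.
It therefore gives smooth densities even when supports meet zero columns.
It commutes with $G$, and kills the divergences for $T$ and for scalar matrices.
Hence $\omega$ is a divergence. $\Box$

{\bf Charts.} For a $k$-subset $B$, let $U$ be either component of $\{p_B\neq0\}$.
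Row-reducing the columns in $B$ to the identity gives coordinates $z_{ij}$ on $U$, with rows $i\in B$ and columns $j\notin B$.
Up to sign, $p_I/p_B$ is the minor of $z$ with rows $B\setminus I$ and columns $I\setminus B$.
Up to sign, the generators are
\begin{equation}
D_\ell=\sum_{e\in\ell}z_e\pa_e, \qquad \ell \mbox{ a row or a column of } z .
\end{equation}

Let $\Omega\subset\Gr$ be the open set where no column of the $k\times N$ matrix vanishes and any $N-1$ columns span $\R^k$.
In each chart, this says that $z$ has no zero column and no zero row.
Applying Lemma 1 to these $2N$ conditions successively gives
\begin{equation}
\mbox{on any open } W\subset\Gr, \mbox{ each test density is equivalent to one supported in } W\cap\Omega .
\label{remove}
\end{equation}

{\bf Cells.} Let $E$ be the set of positions $(i,j)$ of $z$ with $i<j$.
Write $y$ for the entries in $E$ and $x$ for the others.
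Then $V=\{x=0\}\cong\R^E$ is a Schubert cell, consisting of reduced echelon matrices with pivots $B$.
The cells partition $\Gr$, and the union $W_r$ of those of dimension at least $r$ is open.
If $\dim V=r$, then $V$ is closed in $W_r$ and $U\setminus V\subset W_{r+1}$.

Let $\Sc_r$ be the space of smooth densities on $\Gr$ which vanish to infinite order outside $W_r$.
Writing $\omega=\omega(x,y)|dx\,dy|$ on $U$, put $\omega_\alpha(y)=\pa_x^\alpha\omega(0,y)$.
We use three standard facts about Schwartz functions on semialgebraic manifolds, for $\dim V=r$ (see \cite{AG}, together with Borel's lemma).

S1) The map $\omega\mapsto\omega_\alpha$ is continuous from $\Sc_r$ to the Schwartz space $\Sc(\R^E)$.

S2) Any family $(\psi_\alpha)$ in $\Sc(\R^E)$ arises from a Schwartz density $\psi$ on $U$. Its extension by zero is smooth on $\Gr$, and vanishes to infinite order outside $U$.

S3) The test densities on $W_r$ are dense in $\Sc_r$.

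\section{Piecemeal solution of the dilational equations on one cell}

For $s\in\C^E$ and $\epsilon\in\{0,1\}^E$, let
\begin{equation}
y^{s,\epsilon}=\prod_{e\in E}|y_e|^{s_e}(\sgn y_e)^{\epsilon_e}, \qquad
\tau_{s,\epsilon}=y^{s,\epsilon}\Big/\prod_{e\in E}\Gamma\Big(\frac{s_e+1+\epsilon_e}{2}\Big).
\end{equation}
The $\tau_{s,\epsilon}$ are tempered distributions, entire in $s$ \cite{GS}.
With $\theta_e\phi=-\pa_e(y_e\phi)$, we have $\langle\tau_{s,\epsilon},\theta_e\phi\rangle=s_e\langle\tau_{s,\epsilon},\phi\rangle$.

{\bf Lemma 2} Let $\Lambda\subset\C^E$ be the common zero set of finitely many affine functions $a_\ell$ with real coefficients.
Suppose that $\phi\in\Sc(\R^E)$ is annihilated by $\tau_{s,\epsilon}$ for all $s\in\Lambda$ and all $\epsilon$.
Then $\phi=\sum_\ell a_\ell(\theta)\psi_\ell$ for some $\psi_\ell\in\Sc(\R^E)$.

\Der If $\Lambda$ is empty, then 1 is a linear combination of the $a_\ell$ and we are done.
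Otherwise, let $\mathcal E(\C^E)$ be the space of entire functions which decrease rapidly on every tube $|{\rm Re}\,s|\leq m$.

In one variable, the Mellin transforms $\langle y^{s,\epsilon},\phi\rangle$, $\epsilon=0,1$, identify $\Sc(\R)$ topologically with a space of pairs of meromorphic functions.
These are the pairs with at most simple poles, at $s=-1-\epsilon,-3-\epsilon,\dots$, and with rapid decrease at infinity in vertical strips \cite[Ch.~I]{Igusa}.
The function $\Gamma((s+1+\epsilon)/2)$ has just these poles, and no zeros.
Its exponential decay can be compensated by the entire function
\[
w(s)=\frac{\pi}{4}\,is\,{\rm erf}(is), \qquad {\rm Re}\,w(s)=\frac{\pi}{4}|{\rm Im}\,s|+o(1) \ \mbox{ in vertical strips}.
\]
Indeed, by Stirling's formula, $|e^{w(s)}\Gamma((s+1+\epsilon)/2)|$ is bounded above and below by powers of $|{\rm Im}\,s|$ at infinity in each strip.
Dividing by this product therefore identifies $\Sc(\R)$ with $\mathcal E(\C)^2$.
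On taking completed tensor products of these nuclear spaces,
\[
\phi\ \longmapsto\ \Big(e^{-\sum_e w(s_e)}\langle\tau_{s,\epsilon},\phi\rangle\Big)_\epsilon
\]
is an isomorphism of $\Sc(\R^E)$ onto a sum of copies of $\mathcal E(\C^E)$. It turns $\theta_e$ into multiplication by $s_e$.

Real affine changes of variable preserve $\mathcal E(\C^E)$, so we may take $\Lambda=\{s_1=\dots=s_p=0\}$.
If $F\in\mathcal E(\C^E)$, then $(F-e^{s_1^2}F|_{s_1=0})/s_1\in\mathcal E(\C^E)$ by the maximum principle.
Repeat this for $F|_{s_1=0}$ in $s_2$, and so on.
If $F|_\Lambda=0$, the outcome is $F=\sum_{j\leq p}s_jF_j$ with $F_j\in\mathcal E(\C^E)$.
Each of these $s_j$ is a linear combination of the $a_\ell$. $\Box$

\section{Contact terms as limits of functions of cross-ratios}

To avoid the obstruction in Remark 1, we need approximations in one chart which acquire no extra terms outside it.
For $C\geq1$, let $R_C\subset U$ be the set of $z$ such that
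\begin{equation}
|\mbox{each term in the expansion of } \Delta|\ \leq\ C\,|\Delta| \qquad \mbox{for every minor } \Delta \mbox{ of } z .
\end{equation}
This set is closed in $U$, and is preserved by multiplying rows and columns by nonzero reals.
Part a) of the next lemma is an analytic counterpart of the matroid subdivisions of \cite{HJS,Rin}, whose maximal cells share a basis.

{\bf Lemma 3} a) $R_C\cap\Omega$ is closed in $\Omega$.

b) If $K$ is a compact set of generic points, then $TK$ is closed in $\Omega$.

\Der Suppose that a convergent sequence in $\Gr$ satisfies, for some fixed $i\neq j$,
\begin{equation}
|p_I|\leq o(1)\,|p_{(I\setminus i)\cup j}| \qquad \mbox{whenever } i\in I,\ j\notin I .
\label{escape}
\end{equation}
In the limit, no basis of columns contains $i$ and omits $j$.
At a point of $\Omega$ such a basis exists, since column $i$ is nonzero and the columns other than $j$ span.
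So the limit lies outside $\Omega$.

a) A sequence in $R_C$ with limit outside $U$ has a subsequence on which some fixed $|z_{ij}|\to\infty$.
Let $\Delta$ be a minor avoiding row $i$ and column $j$, possibly the empty minor 1.
Let $\Delta'$ be obtained by adjoining this row and column.
Up to sign, $z_{ij}$ times a term of $\Delta$ is a term of $\Delta'$.
Thus $|\Delta|\leq k!\,C|\Delta'|/|z_{ij}|$, which is (\ref{escape}).

b) Consider a convergent sequence of points $tP$, with $t\in T$ and $P\in K$.
If all the ratios $t_j/t_i$ are bounded, the limit lies in $TK$.
Otherwise one of them tends to infinity on a subsequence, and (\ref{escape}) holds. $\Box$

For the rest of this section, let $1\in B$ and $N\notin B$, so that $E$ contains all of row 1 and all of column $N$.
We call $E$ a {\it hook} if it contains nothing else.
We consider two types of distribution $h$ on $V$.

i) $h=y^{\sigma,\epsilon}$, with all ${\rm Re}\,\sigma_e\geq0$.

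ii) $E$ is a hook, there is at least one variable $x$, and $h=h_1\,{\rm pv}(1/y_{1N})$. Here $h_1$ is a signed monomial in the other $y_e$, with all exponents at least 1.

{\bf Lemma 4} Let $h$ be of type i) or ii), and suppose that $g=\pa_x^\alpha\pa_y^\gamma\big(\delta(x)h(y)\big)$ is $T$-invariant.
Then $\langle g,\omega\rangle=0$ for every null $\omega\in\Sc_r$, where $r=\dim V$.

\Der The pairing is defined by S1. We may assume $g\neq0$.

{\it Step 1: the approximating functions.}
For $e=(i,j)$ outside row 1 and column $N$, put $\mu_e=y_{1j}y_{iN}/y_{1N}$.
The quotients $z_e/\mu_e$ are cross-ratios, as in (\ref{CR}).
Call them $\eta_e$ for $e\in E$ and $\xi_e$ for $e\notin E$. The $\eta_e$ depend on $y$ alone.
If row 1 and column $N$ of $z$ have no zero entries, then scaling rows and columns by nonzero reals brings $z$ to a normal form $z(\eta,\xi)$.
This has 1's in that row and column, and the entries $\eta,\xi$ elsewhere.

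Distinct terms of a minor of $z(\eta,\xi)$ are distinct monomials, because a permutation is determined by the entries it uses outside row 1 and column $N$.
So, in each minor of $z(\eta,\rho\xi)$, the terms of least order $m$ in $\rho$ add up to $\rho^m\Delta_0(\eta,\xi)$, where $\Delta_0$ is a nonzero polynomial homogeneous in $\xi$.
Fix $\xi_0$ such that none of the $\Delta_0(\cdot,\xi_0)$ vanishes identically.
The open set $O$ of $\eta$ at which none of them vanishes has full measure.

Let $c\in C_c^\infty(O)$; for a hook there are no $\eta$'s and we take $c=1$.
Choose an even test function $\beta(\xi)$ of integral 1, supported so near to $\pm\xi_0$ that no $\Delta_0$ vanishes on ${\rm supp}\,c\times{\rm supp}\,\beta$.
(If there are no $x$'s, take $\beta=1$.)
For small $\rho>0$, define
\begin{equation}
f_\rho=h(y)\,c(\eta)\,\beta(\xi/\rho)\prod_{e\notin E}|\rho\mu_e|^{-1}, \qquad g_\rho=\pa_x^\alpha\pa_y^\gamma f_\rho .
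\end{equation}
On ${\rm supp}\,c\times{\rm supp}\,\beta$, each minor of $z(\eta,\rho\xi)$ has size comparable to its $\rho^m$, and its terms are $O(\rho^m)$.
Hence $f_\rho$ vanishes outside $R_C\cap TK_\rho$, where $C$ is independent of $\rho$ and $K_\rho$ is a compact set of generic points.
By Lemma 3 b), $f_\rho$ and $g_\rho$ extend by zero to smooth functions on $\Omega$.

Now $\mu_e$ scales under $T$ as $x_e$ does, so $f_\rho$ scales as $\delta(x)h(y)$ does.
Thus $g_\rho$ is invariant.
Being supported in $TK_\rho$, it is bounded.
We regard it as a bounded invariant function on $\Gr$, so that $\langle g_\rho,\omega\rangle=0$.

{\it Step 2: the limit in the chart.}
For $\phi\in C_c^\infty(U)$, a change of variables gives
\begin{equation}
\int f_\rho\,\phi\,dx\,dy=\int h(y)\,c(\eta)\,\beta(\xi)\,\phi(\rho\mu\xi,y)\,d\xi\,dy .
\label{limit}
\end{equation}
For type i), dominated convergence shows that $f_\rho\to\delta(x)hc$ on $U$ as $\rho\to0$.

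For type ii), the $\xi_e$ are bounded away from zero on ${\rm supp}\,\beta$, since they are among the $\Delta_0$.
For fixed $\rho$, the $\mu_e$ are therefore bounded on the support of the integrand.
So is $h$, by the condition on the exponents of $h_1$, and (\ref{limit}) converges absolutely.
The substitution $(y_{1N},\xi)\mapsto(-y_{1N},-\xi)$ fixes $\mu\xi$ and $\beta$.
We may consequently replace $\phi$ by its odd part in the argument $y_{1N}$.
The integrand is then bounded uniformly in $\rho$, and again $f_\rho\to\delta(x)h$.

In both cases, $g_\rho\to g^c:=\pa_x^\alpha\pa_y^\gamma(\delta(x)hc)$ on $U\cap\Omega$.

{\it Step 3: the global limit.}
On $\Omega$, all the $g_\rho$ are supported in $R_C\cap\Omega$, which is closed by Lemma 3 a).
So they converge on all of $\Omega$, to the extension of $g^c$ by zero.
They are solutions on $\Gr$. By (\ref{remove}) and the Banach--Steinhaus theorem, they thus converge on $\Gr$ to a solution $\hat g$, and $\langle\hat g,\omega\rangle=0$.

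As $V$ is closed in $W_r$, the distribution $g^c$ extends by zero to a solution on $W_r$.
It agrees with $\hat g$ on $W_r\cap\Omega$, and hence on $W_r$ by (\ref{remove}).
By S1 and S3 the two agree on $\Sc_r$, so $\langle g^c,\omega\rangle=0$.
This settles type ii).
For type i) it says that $\int h\,c\,\pa_y^\gamma\omega_\alpha\,dy=0$, and we let $c$ increase to 1 on $O$. $\Box$

\section{Completeness of cross-ratios. I. Arbitrary $d$ and $N$}

\underline{Derivation of Proposition 1}.
The space $\Sc_0$ contains all smooth densities, whereas $\Sc_r=0$ for $r>\dim\Gr$.
It suffices to show that a null $\omega\in\Sc_r$ is equivalent to an element of $\Sc_{r+1}$, which is then null as well.

Fix a cell $V$ of dimension $r$ and a multi-index $\alpha$. For any density $\psi$,
\begin{equation}
(\Lie_{D_\ell}\psi)_\alpha=-a_\ell(\theta)\psi_\alpha, \qquad
a_\ell(s)=\sum_{e\in\ell\cap E}s_e-m_\ell, \qquad m_\ell=\sum_{e\in\ell\setminus E}(\alpha_e+1).
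\label{jets}
\end{equation}
Let $\Lambda$ be the common zero set of the $a_\ell$.
For $s\in\Lambda$, the distribution $\pa^\alpha\delta(x)\,\tau_{s,\epsilon}(y)$ is $T$-invariant. We claim that
\begin{equation}
\langle\tau_{s,\epsilon},\omega_\alpha\rangle=0 \qquad \mbox{for all } s\in\Lambda \mbox{ and all } \epsilon .
\label{claim}
\end{equation}
If $1\notin B$ or $N\in B$, then column 1 or row $N$ misses $E$.
The corresponding $a_\ell$ is a nonzero constant, and $\Lambda$ is empty.
Otherwise Sec 5 applies, and there are two cases.

{\it $E$ is not a hook.}
Each $(i,j)\in E$ outside row 1 and column $N$ gives a rectangle $(i,j)$, $(i,N)$, $(1,N)$, $(1,j)$ in $E$.
Adding a constant with alternating signs around this rectangle preserves $\Lambda$.
A position $e$ which lies in no such rectangle is the only element of $E$ in some row or column $\ell$, so that $s_e=m_\ell\geq0$ on $\Lambda$.
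Hence, for a dense set of $s\in\Lambda$, no $s_e$ is a negative integer.
For these $s$, choose $\gamma$ with all ${\rm Re}(s_e+\gamma_e)\geq0$.
Then $\tau_{s,\epsilon}$ is a multiple of $\pa_y^\gamma y^{s+\gamma,\epsilon+\gamma}$, with parities read modulo 2.
Lemma 4 for type i) gives (\ref{claim}) on this dense set, and continuity gives it on $\Lambda$.

{\it $E$ is a hook.}
Now $\Lambda$ is a single point. Its coordinates other than $s_{1N}$ are among the $m_\ell$, and
\[
s_{1N}=-M, \qquad M=\sum_{e\notin E}(\alpha_e+1).
\]
If there are no $x$'s, then $s=0$ and type i) applies.
Otherwise $M\geq1$, and the other coordinates are at least 1.
The distributions on $\R$ which are homogeneous of degree $-M$ are spanned by $\pa^M\sgn y$ and $\pa^{M-1}{\rm pv}(1/y)$ \cite{GS}.
So types i) and ii) together give (\ref{claim}).

Lemma 2 now provides Schwartz functions with $\omega_\alpha=-\sum_\ell a_\ell(\theta)\psi_{\ell,\alpha}$, for every $\alpha$.
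By S2, these are the normal derivatives of Schwartz densities $\psi_\ell$ on $U$.
By (\ref{jets}), $\omega-\sum_\ell\Lie_{D_\ell}\psi_\ell$ vanishes to infinite order on $V$.
The Taylor series along the other cells of dimension at most $r$ are unchanged, since those cells miss $U$.
Treating each $r$-dimensional cell in turn, we reach $\Sc_{r+1}$. $\Box$

This completes the derivation of Theorem 1.

\section{Completeness of cross-ratios. II. The affine line}

On $\R^N$, the system (\ref{PE}) has solutions, such as $\sgn(q_1-q_2)$, which do not extend to solutions on $(\mathbb{RP}^1)^N$.
A separate argument is therefore needed.

{\bf Theorem 2} For $N\geq3$, the distributional solutions of (\ref{PE}) on $\R^N$ form the closure of those functions which, on each of the $N!$ ordered chambers, are smooth compactly supported functions of the cross-ratios.

\Der Lemma 1, applied to $D-q_1P$, removes the set where all points coincide.
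The quotient of the rest by translations and dilations is a sphere $S$ of dimension $N-2$.
On it, $Q$ induces a vector field $Y$, defined up to a positive factor, and solutions descend to distributions killed by $Y$.
By Hahn--Banach, it suffices to solve $\Lie_Y\psi=\omega$ smoothly on $S$ whenever $\omega$ annihilates the stated functions.

Where $q_a<q_b$, normalize $q_a=0$ and $q_b=1$. Then $Y$ is proportional to $\sum_I q_I(q_I-1)\pa_I$.
Take $q_a$ and $q_b$ to be extreme points.
The flow then rescales all the $q_I/(1-q_I)$ together, so cross-ratios label the trajectories in each chamber, and $\omega$ has zero integral along these.
The zeros of $Y$ are the configurations consisting of a left cluster $A$ and a right cluster $A'$.
Each trajectory starts at the zero whose $A$ is its set of minimal points, and ends at the zero whose $A'$ is its set of maximal points.

Near a zero, choose $a\in A$ and $b\in A'$.
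Put $x_I=q_I/(1-q_I)$ for $I\in A\setminus a$, and $y_J=(1-q_J)/q_J$ for $J\in A'\setminus b$.
After a positive factor is absorbed into $\psi$, our equation reads
\begin{equation}
\big(y\cdot\pa_y-x\cdot\pa_x+|A'|-|A|\big)\psi=\omega .
\label{saddle}
\end{equation}
For $|A|=1$ this is solved as in Lemma 1.
So integrating $\omega$ along backward trajectories gives a smooth solution $\psi^-$ wherever the minimal point is unique.
Forward trajectories likewise give a smooth solution $\psi^+$ wherever the maximal point is unique.
Their difference is the integral over the whole trajectory, so they agree where both are defined.

Let $S_m$ be the open invariant set of configurations with at most $m$ minimal points.
Suppose that $\psi^-$ extends to a smooth solution $\psi$ on $S_{m-1}$, and consider a zero with $|A|=m\geq2$.
If $|A'|=1$, then $\psi^+$ extends $\psi$ across it.
Otherwise take a small box $|x|,|y|\leq\varepsilon$.
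In it, $\psi$ is smooth for $x\neq0$, and $\psi^+$ extends it smoothly near $(0,y_0)$ for a generic $y_0$.
By (\ref{saddle}), $u=\pa_x^\alpha\pa_y^\gamma\psi$ obeys
\[
\dot u+\nu u=\pa_x^\alpha\pa_y^\gamma\omega, \qquad \nu=|\gamma|-|\alpha|+|A'|-|A|,
\]
along trajectories.
Each point with $x\neq0$ is reached within the box from the face $|x|=\varepsilon$.
Hence $u$ is bounded whenever $\nu>0$.
Taylor's formula in $y$ about $y_0$ then bounds the remaining derivatives of $\psi$.

For $m\geq3$, the set $x=0$ has codimension at least 2, so $\psi$ extends smoothly across it.
For $m=2$, it extends smoothly from each side.
The jump of each $\pa_x^j\psi$ is smooth and homogeneous in $y$ by (\ref{saddle}), and is thus a polynomial.
It vanishes near $y_0$, and so is zero.
The flow carries this extension to all configurations whose set of minimal points is $A$.
So $\psi$ extends to $S_m$, and finally to $S_{N-1}=S$. $\Box$

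\section{General solution on the projective line}

Put $\zeta_I=(q_I-i)/(q_I+i)$, which lies on the unit circle. The preserved equations become
\begin{equation}
L_mf=0, \qquad L_m=\sum_I\zeta_I^{m+1}\frac{\pa}{\pa\zeta_I}, \qquad m=-1,0,1 .
\end{equation}
Distributions are Fourier series with polynomially bounded coefficients.
We build solutions from the standard decomposition of products of lowest-weight representations \cite{Repka}, in the manner of conformal blocks.

For a nonempty set $A$ of labels, let $\mathcal V_A$ be the quotient of $\C[\zeta_I:I\in A]$ by the span of the monomials which omit some variable.
Each $L_m$ acts on $\mathcal V_A$.
Declare the remaining monomials orthogonal, with $\|\zeta^n\|^2=\prod_{I\in A}n_I$.
Then $L_1$ and $L_{-1}$ are adjoint, and $[L_{-1},L_1]=2L_0$.
Choose a homogeneous orthonormal basis $\Pi_A$ of $\ker L_{-1}$.
For $p\in\Pi_A$ of degree $\kappa$, let $p^{(n)}$ be the normalization of $L_1^np$.
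These vectors form an orthonormal basis of $\mathcal V_A$, with
\begin{equation}
L_1p^{(n)}=b_np^{(n+1)}, \qquad L_{-1}p^{(n+1)}=b_np^{(n)}, \qquad b_n=\sqrt{(n+1)(n+2\kappa)} .
\label{ladder}
\end{equation}
If $|A|=1$, there is a single $p$, of degree 1.
If $|A|\geq2$, counting monomials gives $\binom{\kappa-2}{|A|-2}$ elements of $\Pi_A$ in each degree $\kappa\geq|A|$.

For $|A|\geq2$, let $a,b$ be the first two labels of $A$, and define $\sigma_A$ on polynomials in two stages. First apply
\[
1\mapsto0, \qquad \zeta_a^m\zeta_b^n\ \mapsto\ \zeta_a^m\zeta_b^n-\frac{m\,\zeta_a^{m+n}+n\,\zeta_b^{m+n}}{m+n}
\]
in these two variables.
Then, for each other $I\in A$ in turn, subtract the value at $\zeta_I=\zeta_a$.
The first stage projects onto the multiples of $(\zeta_a-\zeta_b)^2$ along the sums of one-variable polynomials.
Both subspaces are preserved by the $L_m$, which also commute with the substitutions.
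So $\sigma_A$ commutes with the $L_m$.
It kills the monomials which omit a variable, and alters any polynomial only by such monomials.
It is therefore an equivariant lift of $\mathcal V_A$ to polynomials.

Let $A,A'$ be disjoint sets of at least two labels each, and let $p\in\Pi_A$ and $p'\in\Pi_{A'}$ have the same degree $\kappa$. Define
\begin{equation}
\mathcal B_{p,p'}=\sum_{n\geq0}\big(\sigma_Ap^{(n)}\big)(\zeta)\;\big(\sigma_{A'}p'^{(n)}\big)(1/\zeta).
\end{equation}

{\bf Theorem 3} For every $N$, the distributional solutions on $(\mathbb{RP}^1)^N$ are exactly the series
\begin{equation}
f=c_0+\sum_{I\neq J}c_{IJ}\log(1-\zeta_I/\zeta_J)+\sum_{A,A',p,p'}c_{p,p'}\,\mathcal B_{p,p'}
\label{general}
\end{equation}
in which all row and column sums of $(c_{IJ})$ vanish and the $c_{p,p'}$ are polynomially bounded in $\kappa$.
The series converges in distributions, and its coefficients are unique.

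\Der A Fourier monomial $\zeta^n$ belongs to the {\it sector} $(A,A')$ with $A=\{I:n_I>0\}$ and $A'=\{I:n_I<0\}$.
Order the sectors by inclusion of both sets.
The $L_m$ map each sector into itself and smaller sectors, and act on the variables $1/\zeta_I$ as $-L_{-m}$.
So the component of a solution in a maximal sector occurring in it is an invariant formal series in $\mathcal V_A\otimes\mathcal V_{A'}$.

If exactly one of $A,A'$ is empty, then $L_0f=0$ forces the component to vanish.
If neither is, expand it in the $p^{(n)}\otimes p'^{(n')}$, and fix $p,p'$ of degrees $\kappa,\kappa'$.
The $L_0$ equation gives $\kappa+n=\kappa'+n'$.
If $\kappa<\kappa'$, then by (\ref{ladder}), $L_{-1}$ applied to the lowest nonzero term leaves a term which cannot cancel.
Similarly $L_1$ excludes $\kappa>\kappa'$.
If $\kappa=\kappa'$, the equations say precisely that the coefficient of $p^{(n)}\otimes p'^{(n)}$ is independent of $n$.

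The number of monomials of a given total degree, and their norms, are polynomially bounded in that degree.
Moreover $\sigma_A$ preserves degree, and sends each monomial to a sum whose coefficients have total modulus at most $2^{|A|-1}$.
Polynomial growth of the Fourier coefficients in a maximal sector thus gives polynomial growth of the $c_{p,p'}$.
Conversely, such $c_{p,p'}$ give partial sums of $\sum c_{p,p'}\mathcal B_{p,p'}$ with a common polynomial bound, and each Fourier coefficient receives finitely many contributions.
So this sum converges, and it is a solution by equivariance of the lifts.

Among the sectors occurring in $f$ with $|A|\geq2$ or $|A'|\geq2$, take a maximal one.
Since $\kappa=\kappa'$, both sets have at least two elements.
Subtracting a uniquely determined sum of the $\mathcal B_{p,p'}$ removes this sector and changes only smaller ones.
After finitely many steps, only sectors with $|A|,|A'|\leq1$ remain.
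By the above, the remainder is a constant plus a combination of the series $\log(1-\zeta_I/\zeta_J)=-\sum_{n\geq1}(\zeta_I/\zeta_J)^n/n$. Finally,
\[
L_1\log(1-\zeta_I/\zeta_J)=\zeta_I, \qquad L_{-1}\log(1-\zeta_I/\zeta_J)=-1/\zeta_J ,
\]
which gives the conditions on $(c_{IJ})$. $\Box$

{\bf Remark 2} For $N=3$ there are no $\mathcal B_{p,p'}$, and the solutions are spanned by the constant and the cyclic orientation.
For $N=4$ the basis consists of the constant, five logarithmic solutions, and six solutions in each degree $\kappa\geq2$.

\section{Conclusion}

The uniqueness result of \cite{A} concerns smooth functions of distinct points on a line.
We have shown that, after closure, functions of cross-ratios and orientation account for every distributional preserved quantity of Projective Geometry.
This holds in every dimension, with no configurations excluded.
The example (\ref{contact}) shows that the closure is needed.
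On the projective line, (\ref{general}) is the general solution.
We have not treated nonzero conformal weights, or the affine chart for $d\geq2$.

{\bf Application 1} The two-generator subgroups in \cite{A} are covered as well.
In $PSL(2,\R)$, the stabilizer of $0$ is generated by $Q$ and $D$.
Rotating an extra point to $0$ identifies the solutions for this subgroup on $(\mathbb{RP}^1)^N$ with the projective solutions for $N+1$ points.
Theorem 3 thus lists them.
For $N\geq2$, Theorem 1 exhibits them as limits of functions of orientation and of ratios of differences of reciprocals.
Placing the extra point at $\infty$ gives the same statements for $P$, $D$ and ratios of differences.

{\bf Application 2} Any continuous linear condition on distributions which holds for the classical projective observables holds for all of them, contact terms included.
In particular, contact terms place no further obstruction on solving the inhomogeneous equation $\sum_Y\Lie_Y\psi_Y=\omega$ on $X$.
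The vanishing of the generic orbital integrals of $\omega$ is both necessary and sufficient for a smooth solution.

\end{document}
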